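\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tpi}{2\pi i}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Free Bosons on a Self-Sewn Torus\\ via Gaussian Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Mason and Tuite for the genus two
partition functions of the Heisenberg and lattice vertex operator algebras on a
torus with a handle attached. Zhu's recursion says that the genus one
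two-point function obeys the integration by parts rule of a Gaussian measure.
A single first order differential equation then yields the determinant and the
Siegel theta function together, in every rank, with no combinatorics. We also
derive the period matrix directly, and deduce holomorphy on the whole sewing
domain from the area theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

In a series of papers (\cite{MT1}--\cite{MT4}) Mason and Tuite studied
partition functions of a vertex operator algebra (VOA) on genus two surfaces
built from tori. The paper \cite{MT4} concerns the $\rho$-formalism, in which a
handle with parameter $\rho$ joins the points $0$ and $w$ of a torus of modulus
$\tau$. Its main results (op.\ cit., Theorems 5.1 and 6.1) are the formulas
\begin{equation}\label{main}
Z^{(2)}_{M^l}=\frac{1}{\eta(\tau)^{l}\det(I-R)^{l/2}},\qquad
Z^{(2)}_{V_L}=Z^{(2)}_{M^l}\,\theta^{(2)}_L(\Omega),
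\end{equation}
together with the holomorphy of both functions on the sewing domain. Here $M^l$
is the Heisenberg VOA of rank $l$, $V_L$ is the VOA of a positive-definite even
lattice $L$ of rank $l$, $R$ is an explicit infinite matrix, and $\Omega$ is
the period matrix of the sewn surface. Our purpose is to give a simpler proof.

\medskip
The proof in \cite{MT4} starts from the formula of \cite{MT1} for genus one
two-point functions as sums over involutions. These sums are regrouped into
cycles and necklaces, weighted by automorphism groups as in \cite{MT3}, and
then matched against a necklace expansion of $\Omega$. The lattice case is
written out for $l=1$. The formula for $\Omega$ and the convergence of the
determinant come from \cite{MT2}, and rest on Yamada's variational theory
\cite{Y}. Tuite \cite{T2} later treated the Schottky scheme in all genera. He
writes the correlation functions as permanents and partial permanents, sums
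them by generalizations of the MacMahon Master Theorem \cite{T1}, and again
uses Yamada's method for the analysis. Tuite and Welby \cite{TW} approach the
lattice formula in that scheme by genus $g$ Zhu recursion and conformal Ward
identities.

The proof below never evaluates the two-point function of a general pair of
Fock states. We keep Zhu's recursion in its unsolved form
\begin{equation}\label{ibp}
F(xp)=F(\mu p+A\,\partial p),
\end{equation}
where states are regarded as polynomials $p$ in the creation operators $x$.
This is the integration by parts rule for a Gaussian vector of mean $\mu$ and
covariance $A$. Attaching the handle means evaluating $F$ on the exponential of
a quadratic form, and \eqref{ibp} does this in a few lines. The lattice enters
only through $\mu$ and the normalization $F(1)$, so one calculation covers both
formulas in \eqref{main} for all $l$.

\medskip
The sections are arranged as follows. Section~\ref{Sect_Surface} treats the
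surface. We bound $R$ by one application of Stokes' theorem and find $\Omega$
by matching two Laurent series; this replaces everything that the proof of
\eqref{main} in \cite{MT4} quotes from \cite{MT2}. Section~\ref{Sect_VOA}
extracts the genus one information that we need from Zhu's recursion.
Section~\ref{Sect_Z2} proves \eqref{main} and holomorphy
(Theorem~\ref{Thm_main}), and deduces the modular transformation law.
Section~\ref{Sect_Remarks} comments on the domain. Apart from textbook facts
about elliptic functions, Riemann surfaces and VOAs, the only result quoted is
Zhu's one-point recursion \eqref{zhu}.

\medskip
The individual tools are old. Physicists have long computed free boson loops as
Gaussian integrals over coherent states (\cite{GSW}, \cite{DV}).
Lemma~\ref{Lem_Gauss} is a formal version of the classical moment generating
function of a Gaussian quadratic form, and \eqref{ibp} is known in statistics
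as Stein's identity \cite{St}. The recursion of Lemma~\ref{Lem_rec} is also the
starting point of \cite{MT1}. The bound on $R$ is an inequality of Grunsky type
\cite{Po}; for higher genus versions, due to Shirazi, see \cite{SS}. What we
contribute is their combination into a short and complete proof of
\eqref{main}.

\section{The Self-Sewn Torus}\label{Sect_Surface}

\subsection{Elliptic functions}

Let $\tau\in\mathbb{H}_1$, $q=e^{\tpi\tau}$,
$\Lambda=\tpi(\mathbb{Z}\tau\oplus\mathbb{Z})$ and
$\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$. The prime form $K$, the Eisenstein series
$E_k$ and the functions $P_k$ are given by
\begin{gather*}
K(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2},\\
P_1(z)=\frac{K'(z)}{K(z)}=\frac1z-\sum_{k\ge1}E_kz^{k-1},\qquad
P_{k+1}=-\frac1kP_k'.
\end{gather*}
Thus $E_k=0$ for odd $k$, and $P_k(-z)=(-1)^kP_k(z)$. For $k\ge2$, $P_k$ is
elliptic, and for $k\ge3$ it equals $\sum_{\omega\in\Lambda}(z-\omega)^{-k}$.
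The function $P_1$ has period $\tpi$, and $P_1(z+\tpi\tau)=P_1(z)-1$. Taylor's
formula reads
\begin{equation}\label{taylor}
P_n(y+z)=\sum_{m\ge0}(-1)^m\binom{n+m-1}{m}P_{n+m}(y)z^m .
\end{equation}
We adopt the convention $P_k(0):=E_k$. With it, the right side of
\eqref{taylor} at $y=0$ is the regular part $P_n(z)-z^{-n}$.

\subsection{Sewing parameters and moments}

Put $w_1=0$, $w_2=w$, $z_a=z-w_a$, $\bar1=2$ and $\bar2=1$. Let $D(q)$ be the
minimal length of a nonzero vector of $\Lambda$. The sewing domain
is\footnote{The inequality $2|\rho|^{1/2}<D(q)$ is not displayed in the
definition of $\mathcal{D}^\rho$ in \cite{MT4}, but it is imposed by the
construction there, which requires $|\rho|\le r_1r_2$ with $r_a<D(q)/2$. We
show in Section~\ref{Sect_Remarks} that it cannot be dropped.}
\begin{equation}\label{domain}
\mathcal{D}^\rho=\bigl\{(\tau,w,\rho):\
0<2|\rho|^{1/2}<\min\bigl(D(q),\mathrm{dist}(w,\Lambda)\bigr)\bigr\}.
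\end{equation}
At a point of $\mathcal{D}^\rho$ choose $r>|\rho|^{1/2}$ with $2r$ less than
this minimum, so that the discs $|z_a|\le r$ embed disjointly in $\C/\Lambda$.
Delete the discs $|z_a|\le|\rho|/r$ and glue the annuli $|\rho|/r<|z_a|<r$ by
$z_1z_2=\rho$. The result is a surface of genus two.

Draw the cycles $a_1,b_1$, of periods $\tpi,\tpi\tau$, as sides of a
curvilinear period parallelogram $\Pi$ containing both discs in its interior.
(Such a $\Pi$ is evident for small $w$ and $r$; in general, drag its sides along
as $w$ moves and the discs grow.) Let $a_2$ be a positive circuit of the annulus
about $w$, and let $b_2$ run in $\Pi$ from a point of the first annulus to the
point glued to it. The period matrix $\Omega\in\mathbb{H}_2$ is characterized as
follows \cite{FK}: for $\lambda\in\C^2$, the holomorphic $1$-form with
$a$-periods $\tpi\lambda$ has $b$-periods $\tpi\Omega\lambda$.

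\medskip
Infinite vectors are columns $\xi=(\xi_a(k))$, with $a\in\{1,2\}$ and $k\ge1$.
The \emph{moment vector} $[f]$ of a function $f$ is defined by
\[
[f]_a(k)=\frac{\rho^{k/2}}{\sqrt k}\times
\bigl(\text{coefficient of $z_a^{k-1}$ in the Laurent series of $f$ at $w_a$}\bigr).
\]
For $\lambda\in\C^2$ and finitely supported $\xi$ set
\begin{align*}
g_\lambda(z)&=\lambda_1+\lambda_2\bigl(P_1(z-w)-P_1(z)\bigr),\\
f_\xi(z)&=\sum_{a,k}\xi_a(k)\sqrt k\,\rho^{k/2}P_{k+1}(z-w_a).
\end{align*}
By \eqref{taylor} we have
\begin{equation}\label{moments}
[g_\lambda+f_\xi]=B\lambda+A\xi,
\end{equation}
where the symmetric matrix $A$ and the two-column matrix $B=(\bc,\bd)$ are
\begin{gather*}
A_{ab}(k,n)=(-1)^{k+1}\frac{\rho^{(k+n)/2}}{\sqrt{kn}}\,
\frac{(k+n-1)!}{(k-1)!\,(n-1)!}\,P_{k+n}(w_a-w_b),\\
\bc_a(k)=\rho^{1/2}\delta_{k1},\qquad
\bd_a(k)=-\frac{\rho^{k/2}}{\sqrt k}\bigl(P_k(w-w_a)-P_k(-w_a)\bigr).
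\end{gather*}
Define $J$ by $(J\xi)_a=\xi_{\bar a}$, and put
\[
R=-JA,\qquad \log\det(I-R)=-\sum_{n\ge1}\frac1n\Tr R^n .
\]
This is the matrix $R$ of \cite{MT4}. Powers of the determinant are defined
through this logarithm. Both $\log\det(I-R)$ and
$B^T(I-R)^{-1}JB=\sum_{n\ge0}B^TR^nJB$ are formal power series in $\rho$, since
each summation index $k$ contributes a factor $\rho^k$.

The function $f_\xi$ has the primitive
$\phi_\xi=-\sum_{a,k}\xi_a(k)k^{-1/2}\rho^{k/2}P_k(z-w_a)$. With
$\zeta_a=z_a/\rho^{1/2}$, its expansion at $w_a$ is
\begin{equation}\label{laurent}
\phi_\xi=\kappa_a+\sum_{k\ge1}\frac1{\sqrt k}
\Bigl((A\xi)_a(k)\,\zeta_a^{k}-\xi_a(k)\,\zeta_a^{-k}\Bigr).
\end{equation}
The quasi-periodicity of $P_1$ and the constant term of \eqref{taylor} give
\begin{equation}\label{periods}
\oint_{a_1}d\phi_\xi=0,\qquad \oint_{b_1}d\phi_\xi=\bc^T\xi,\qquad
\kappa_2-\kappa_1=\bd^T\xi .
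\end{equation}

\subsection{The determinant and the period matrix}

The formula and the convergence statements of this subsection are those of
\cite{MT2}, but the proofs are independent of that paper.

\begin{proposition}\label{Prop_conv}
On $\mathcal{D}^\rho$ the operator $R$ has norm less than $1$ on $\ell^2$. The
series $\log\det(I-R)$ and $B^T(I-R)^{-1}JB$ converge to functions holomorphic on
$\mathcal{D}^\rho$ and across $\rho=0$.
\end{proposition}

\pf Let $A_0,B_0,R_0$ be the values of $A,B,R$ at $\rho^{1/2}=r$, and take this
value for the moment. Let $\xi$ be finitely supported and let $\Sigma$ be $\Pi$
with the discs $|z_a|<r$ removed. By Stokes' theorem,
\[
0\le\iint_\Sigma|f_\xi|^2
=\frac1{2i}\int_{\partial\Sigma}\overline{\phi_\xi}\,d\phi_\xi
=\pi\bigl(\|\xi\|^2-\|A_0\xi\|^2\bigr).
\]
Indeed, by \eqref{periods} the two $b_1$-sides cancel, and the two $a_1$-sides
together give a multiple of $\oint_{a_1}d\phi_\xi=0$. The circles $|\zeta_a|=1$
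give the last expression, by \eqref{laurent}. Hence $\|R_0\|\le1$. The columns
of $B_0$ lie in $\ell^2$ by Cauchy's estimates. Locally in $(\tau,w)$ we may
keep $r$ fixed. Then $R_0$ and $B_0$ are locally bounded with holomorphic
entries, and so are holomorphic in norm.

For general $\rho$ let $s=|\rho|/r^2<1$ and let $\Delta$ be diagonal with
entries $(\rho^{1/2}/r)^k$. Then $R=\Delta R_0\Delta$ and $B=\Delta B_0$.
Now $\|\Delta\|^2=s$, and $\Delta$ is a holomorphic Hilbert--Schmidt valued
function of $\rho^{1/2}$ with $\|\Delta\|_{HS}^2=2s/(1-s)$. Therefore
\[
\|R\|\le s,\qquad |\Tr R^n|\le\frac{2s^n}{1-s},
\]
and both series converge locally uniformly for $|\rho|<r^2$. \done

\begin{proposition}\label{Prop_period}
For the branch of the logarithm determined by $b_2$,
\[
\tpi\,\Omega=N-B^T(I-R)^{-1}JB,\qquad
N=\begin{pmatrix}\tpi\tau&w\\ w&\log\bigl(-\rho/K(w)^2\bigr)\end{pmatrix}.
\]
\end{proposition}

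\pf Given $\lambda\in\C^2$, put $\xi=-(I-R)^{-1}JB\lambda$, so that
\begin{equation}\label{match}
B\lambda+A\xi=-J\xi .
\end{equation}
This shows that $\xi\in\Delta\ell^2$, whence $\xi_a(k)=O(s^{k/2})$. At distance
at least $\delta$ from $\Lambda$ we have $P_k=O(\delta^{-k})$, locally
uniformly. So $\phi_\xi$ converges locally uniformly off the deleted discs, and
\eqref{laurent} and \eqref{periods} remain valid, the former on the annuli.

Consider $\nu=(g_\lambda+f_\xi)\,dz$, with primitive
$\lambda_1z+\lambda_2\log\bigl(K(z-w)/K(z)\bigr)+\phi_\xi$. By \eqref{moments},
\eqref{laurent} and \eqref{match}, on the $a$th annulus this primitive is
\[
\kappa_a'+(-1)^a\lambda_2\log z_a
-\sum_{k\ge1}\frac1{\sqrt k}\bigl(\xi_{\bar a}(k)\zeta_a^k+\xi_a(k)\zeta_a^{-k}\bigr),
\]
where $\kappa_2'-\kappa_1'=\lambda_1w-\lambda_2\log(-K(w)^2)+\bd^T\xi$. The sums
for $a=1,2$ coincide when $\zeta_1\zeta_2=1$. So $\nu$ is a holomorphic form on
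the sewn surface, with $a_2$-period $\tpi\lambda_2$ and $b_2$-period
$\kappa_2'-\kappa_1'+\lambda_2\log\rho$.

Next, $P_1(z-w)-P_1(z)=\int_0^wP_2(z-y)\,dy$ along a path inside $\Pi$, and
$P_2\,dz$ has periods $0,1$ along $a_1,b_1$. With \eqref{periods}, the periods of
$\nu$ along $a_1,b_1$ are therefore $\tpi\lambda_1$ and
$\tpi\tau\lambda_1+w\lambda_2+\bc^T\xi$. Altogether $\nu$ has $a$-periods
$\tpi\lambda$ and $b$-periods $N\lambda+B^T\xi$. \done

\section{Vertex Operator Algebras at Genus One}\label{Sect_VOA}

\subsection{Fock spaces and the Li-Zamolodchikov metric}

Let $L$ be a positive-definite even lattice of rank $l$, and let
$h_1,\dots,h_l$ be an orthonormal basis of $\mathfrak{H}=\C\otimes L$. Then
$V_L=\bigoplus_{\beta\in L}M^l\otimes e^\beta$ \cite{FLM}. We use Zhu's
isomorphic VOA structure \cite{Z}
\[
Y[v,z]=\sum_nv[n]z^{-n-1}=Y(e^{zL(0)}v,e^z-1),
\]
with Virasoro modes $L[n]$ and weight $wt[\,\cdot\,]$. For
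$h,h'\in\mathfrak{H}$ we have $[h[m],h'[n]]=m(h,h')\delta_{m,-n}$. The space
$M^l\otimes e^\beta$ is freely generated from $e^\beta$ by the $h_j[-k]$,
$k\ge1$. The state $e^\beta$ is primary of weight $(\beta,\beta)/2$, and
\[
h[n]e^\beta=\delta_{n0}(h,\beta)e^\beta\quad(n\ge0),\qquad
L[-1]e^\beta=\beta[-1]e^\beta .
\]

The Li-Zamolodchikov metric is the nondegenerate symmetric invariant form for
this structure with $\langle\vac,\vac\rangle=1$ (\cite{FHL}, \cite{Li}). If $u$
is primary of weight $m$, the adjoint of $u[n]$ is $(-1)^mu[2m-n-2]$. In
particular $h[n]$ has adjoint $-h[-n]$, so that $M^l\otimes e^\beta$ pairs only
with $M^l\otimes e^{-\beta}$. We write $v_\beta=e^{-\beta}$, and $\bar v_\beta$
for the multiple of $e^\beta$ with $\langle\bar v_\beta,v_\beta\rangle=1$.

\subsection{Two-point functions}

For $\alpha\in L$ and $v\in M^l$ let
$Z_\alpha(v)=\mathrm{Tr}_{M^l\otimes e^\alpha}\,o(v)q^{L(0)-l/24}$, where $o(v)$
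is the zero mode. Thus $Z_\alpha(\vac)=q^{(\alpha,\alpha)/2}\eta^{-l}$. Zhu's
recursion (\cite{Z}, Section 4.3; see also \cite{MT5}, Section 5), applied to
$h\in\mathfrak{H}$ and $v\in M^l$, is the identity of Laurent series
\begin{equation}\label{zhu}
Z_\alpha(Y[h,z]v)=(h,\alpha)Z_\alpha(v)+\sum_{m\ge0}P_{m+1}(z)Z_\alpha(h[m]v).
\end{equation}
(The term $m=0$ vanishes.) Fix $\alpha,\beta\in L$, put
$W=(M^l\otimes e^{-\beta})\otimes(M^l\otimes e^{\beta})$, and define the linear
map
\[
F:W\to\C((w)),\qquad F(v\otimes u)=Z_\alpha(Y[u,w]v).
\]
Let $h[n]_a$ denote $h[n]$ acting on the $a$th factor of $W$.

\begin{lemma}\label{Lem_rec}
Let $h\in\mathfrak{H}$, $p\in W$ and $\lambda=((h,\alpha),(h,\beta))^T$. Then
$F(h[-k]_a\,p)$ is the coefficient of $z_a^{k-1}$ in the expansion at $w_a$ of
\[
\Phi(z)=g_\lambda(z)F(p)+\sum_{b=1,2}\sum_{m\ge1}P_{m+1}(z-w_b)F(h[m]_b\,p).
\]
\end{lemma}

\pf Let $p=v\otimes u$, and apply \eqref{zhu} to the coefficients of
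$Y[u,w]v$. We have
\[
[h[m],Y[u,w]]=\sum_{n\ge0}\binom mnw^{m-n}Y[h[n]u,w],
\]
and $\sum_m\binom mnw^{m-n}P_{m+1}(z)=P_{n+1}(z-w)$ by \eqref{taylor}. Since
$h[0]_b=(-1)^b(h,\beta)$ on $W$, it follows that $Z_\alpha(Y[h,z]Y[u,w]v)$ is
the expansion of $\Phi$ in $\C((z))((w))$. By locality and associativity
(\cite{FBZ}, Theorem 3.2.1), the series
\[
Z_\alpha(Y[h,z]Y[u,w]v),\quad Z_\alpha(Y[u,w]Y[h,z_1]v),\quad
Z_\alpha(Y[Y[h,z_2]u,w]v)
\]
are expansions of one element of $\C[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$, which
must be $\Phi$. The last two are its expansions at $w_1$ and $w_2$. \done

The recursion also fixes the value of $F$ on $p_0=v_\beta\otimes\bar v_\beta$,
by way of the Knizhnik--Zamolodchikov equation. Put
$\lambda^j=((h_j,\alpha),(h_j,\beta))^T$.

\begin{lemma}\label{Lem_ground}
$\displaystyle \rho^{(\beta,\beta)/2}F(p_0)
=\eta^{-l}\exp\Bigl(\tfrac12\sum_j(\lambda^j)^TN\lambda^j\Bigr)$.
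\end{lemma}

\pf With $m=(\beta,\beta)/2$, the claim is that
\[
F(p_0)=(-1)^mZ_\alpha(\vac)\,e^{(\alpha,\beta)w}K(w)^{-2m}.
\]
By Lemma~\ref{Lem_rec} with $h=\beta$,
\[
\partial_wF(p_0)=F(\beta[-1]_2\,p_0)
=\bigl((\alpha,\beta)-2mP_1(w)\bigr)F(p_0),
\]
and the claimed expression solves the same equation. So it is enough to compare
coefficients of $w^{-2m}$. These agree because $\bar v_\beta[2m-1]v_\beta$ has
weight $0$ and
$\langle\vac,\bar v_\beta[2m-1]v_\beta\rangle
=(-1)^m\langle\bar v_\beta,v_\beta\rangle=(-1)^m$. \done

\section{The Heisenberg and Lattice VOAs at Genus Two}\label{Sect_Z2}

\subsection{A Gaussian identity}

Let $\mathbb{K}$ be a field of characteristic zero, $x$ a column of finitely many
variables, and $\partial$ the column of partial derivatives. Linear forms are
applied to columns entrywise, and to power series in $t$ coefficientwise.

\begin{lemma}\label{Lem_Gauss}
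Let $A,J$ be symmetric matrices and $\mu$ a column over $\mathbb{K}$, and put
$R=-JA$. If a linear form $F$ on $\mathbb{K}[x]$ satisfies
$F(xp)=F(\mu p+A\,\partial p)$ for all $p$, then in $\mathbb{K}[[t]]$
\[
F\bigl(e^{-tx^TJx/2}\bigr)
=F(1)\det(I-tR)^{-1/2}\exp\Bigl(-\frac t2\,\mu^T(I-tR)^{-1}J\mu\Bigr).
\]
\end{lemma}

\pf Put $F_t(p)=F(p\,e^{-tx^TJx/2})$ and $T=(I-tR)^{-1}$. The hypothesis gives
$F_t(xp)=F_t(\mu p+A\,\partial p-tAJxp)$. Multiplying by $J$ and solving,
\[
F_t(Jxp)=T\,F_t(J\mu p-R\,\partial p).
\]
For $p=1$ this is $F_t(Jx)=TJ\mu\,F_t(1)$. Now take $p=x_n$ in the $n$th row and
sum over $n$. Since $TJ$ is symmetric, we get
\[
F_t(x^TJx)=\mu^TT\,F_t(Jx)-\Tr(TR)F_t(1)
=\bigl(\mu^TT^2J\mu-\Tr(TR)\bigr)F_t(1).
\]
The left side is $-2\,\partial_tF_t(1)$. As $\partial_t(tT)=T^2$ and
$\partial_t\log\det(I-tR)=-\Tr(TR)$, the two sides of the asserted identity solve
the same linear differential equation. They agree at $t=0$. \done

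\subsection{The genus two partition functions}

For $V=M^l$ or $V_L$, the partition function of \cite{MT4} is the formal series
\begin{equation}\label{Z2def}
Z_V^{(2)}(\tau,w,\rho)=\sum_u\rho^{wt[u]}\,
\mathrm{Tr}_V\,o(Y[\bar u,w]u)\,q^{L(0)-l/24},
\end{equation}
where $u$ runs over a homogeneous basis of $V$ and $\bar u$ over the dual basis.
The Siegel theta function of $L$ is
\[
\theta_L^{(2)}(\Omega)=\sum_{\alpha,\beta\in L}
\exp\pi i\bigl((\alpha,\alpha)\Omega_{11}+2(\alpha,\beta)\Omega_{12}
+(\beta,\beta)\Omega_{22}\bigr).
\]
It does not depend on the branch of the logarithm in
Proposition~\ref{Prop_period}, because $L$ is even.

\begin{theorem}[Mason--Tuite]\label{Thm_main}
For every $l\ge1$ and every positive-definite even lattice $L$ of rank $l$,
\[
Z^{(2)}_{M^l}=\frac1{\eta^{l}\det(I-R)^{l/2}},\qquad
Z^{(2)}_{V_L}=Z^{(2)}_{M^l}\,\theta_L^{(2)}(\Omega).
\]
These are identities of formal series. Moreover, both series in $\rho$ converge
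on $\mathcal{D}^\rho$ to holomorphic functions, and the identities hold there.
\end{theorem}

\pf Let $Z_{\alpha,\beta}=\sum_u\rho^{wt[u]}F(u\otimes\bar u)$, with $u$ running
over a homogeneous basis of $M^l\otimes e^{-\beta}$. Then
$Z^{(2)}_{M^l}=Z_{0,0}$ and $Z^{(2)}_{V_L}=\sum_{\alpha,\beta}Z_{\alpha,\beta}$.

Extend scalars to $\mathbb{K}=\C((w))((\rho^{1/2}))$, and identify $W$ with the
polynomial ring in the commuting operators
\[
x^j_a(k)=\frac{\rho^{k/2}}{\sqrt k}\,h_j[-k]_a,
\]
so that $p_0$ becomes $1$. Then
$h_j[k]_a=\sqrt k\,\rho^{k/2}\,\partial/\partial x^j_a(k)$ for $k\ge1$. For
$h=h_j$, the function in Lemma~\ref{Lem_rec} is thus
$\Phi=g_{\lambda^j}F(p)+f_\xi$ with $\xi=F(\partial^jp)$, and the lemma says that
$F(x^jp)=[\Phi]$. By \eqref{moments},
\begin{equation}\label{stein}
F(x^jp)=F\bigl(B\lambda^j\,p+A\,\partial^jp\bigr).
\end{equation}

The basis dual to $\prod h_j[-k]^{n_{jk}}v_\beta$ is
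$\prod\bigl((-h_j[-k]/k)^{n_{jk}}/n_{jk}!\bigr)\bar v_\beta$. Hence
\begin{equation}\label{handle}
\sum_u\rho^{wt[u]}u\otimes\bar u
=\rho^{(\beta,\beta)/2}\exp\Bigl(-\sum_{j,k}x^j_1(k)x^j_2(k)\Bigr)
=\rho^{(\beta,\beta)/2}\exp\Bigl(-\tfrac12\sum_j(x^j)^TJx^j\Bigr).
\end{equation}

Keep only the variables with $k\le k_0$. By \eqref{stein},
Lemma~\ref{Lem_Gauss} applies with $l$ diagonal copies of the truncations of $A$
and $J$, and with $\mu$ the truncation of $(B\lambda^j)_j$. On each side of the
resulting identity the coefficient of $t^n$ is divisible by $\rho^n$, and every
term involving the index $k$ is divisible by $\rho^k$. So we may put $t=1$ and
let $k_0\to\infty$, in the $\rho$-adic topology. Using \eqref{handle},
Lemma~\ref{Lem_ground} and Proposition~\ref{Prop_period}, we obtain
\begin{align*}
Z_{\alpha,\beta}
&=\frac{1}{\eta^{l}\det(I-R)^{l/2}}
\exp\Bigl(\tfrac12\sum_j(\lambda^j)^T\bigl(N-B^T(I-R)^{-1}JB\bigr)\lambda^j\Bigr)\\
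&=\frac{\exp\pi i\bigl((\alpha,\alpha)\Omega_{11}+2(\alpha,\beta)\Omega_{12}
+(\beta,\beta)\Omega_{22}\bigr)}{\eta^{l}\det(I-R)^{l/2}}.
\end{align*}
The case $\alpha=\beta=0$ is the first formula, and the sum over $\alpha,\beta$
is the second.

By Proposition~\ref{Prop_conv}, each $Z_{\alpha,\beta}$ is holomorphic on
$\mathcal{D}^\rho$ and across $\rho=0$. The theta series converges locally
uniformly on $\mathbb{H}_2$. So $\sum Z_{\alpha,\beta}$ converges locally
uniformly on $\mathcal{D}^\rho$, and also across $\rho=0$ by the maximum
principle. Its sum is therefore holomorphic, and its Taylor series in $\rho$ is
the termwise sum \eqref{Z2def}. \done

\subsection{Modular properties}

For completeness we deduce the transformation law, by the same rank one
perturbation as in \cite{MT4}. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
SL(2,\mathbb{Z})$ put $\sigma=c\tau+d$, and define the character $\chi$ by
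$\eta(\gamma\tau)^{-2}=\chi(\gamma)\sigma^{-1}\eta(\tau)^{-2}$.

\begin{corollary}
$(c\,\Omega_{11}+d)\,Z^{(2)}_{M^2}(\gamma\tau,w/\sigma,\rho/\sigma^2)
=\chi(\gamma)\,Z^{(2)}_{M^2}(\tau,w,\rho)$.
\end{corollary}

\pf Under $(\tau,z)\mapsto(\gamma\tau,z/\sigma)$ the functions $P_k$ and $E_k$
with $k\ge3$ are multiplied by $\sigma^k$, while
$P_2\mapsto\sigma^2(P_2-\epsilon)$ and $E_2\mapsto\sigma^2(E_2-\epsilon)$ with
$\epsilon=c/(\tpi\sigma)$. So $A\mapsto A-\epsilon\,\bc\bc^T$. By
Proposition~\ref{Prop_period}, $\det(I-R)$ is multiplied by
\[
1-\epsilon\,\bc^T(I-R)^{-1}J\bc=1+\tpi\epsilon(\Omega_{11}-\tau)
=(c\,\Omega_{11}+d)/\sigma .
\]
Now apply Theorem~\ref{Thm_main}. \done

\section{Final Remarks}\label{Sect_Remarks}

The period matrix appears in the partition function because the same functions
$g_\lambda+f_\xi$ occur twice. In Lemma~\ref{Lem_rec} they describe the insertion
of a Heisenberg field, and in Proposition~\ref{Prop_period} they describe the
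holomorphic forms on the sewn surface. In both places the handle leads to a
linear system with matrix $I-R$. We have not revisited the other topics of
\cite{MT4}, such as $n$-point functions and the comparison with the sewing of
two tori.

\medskip
Finally, holomorphy fails if the inequality $2|\rho|^{1/2}<D(q)$ is omitted from
\eqref{domain}. Put $q_1=e^{-w}$ and $q_2=qe^w$, so that for $k\ge2$
\[
P_k(w)=\frac1{(k-1)!}\sum_{n\ge1}n^{k-1}\,\frac{q_1^n+(-1)^kq_2^n}{1-q^n}.
\]
The coefficients of $\eta Z^{(2)}_{M^1}=\det(I-R)^{-1/2}$, as a series in $\rho$,
are therefore holomorphic for $|q_1|,|q_2|<1$. If $|q_1|=|q_2|=e^{-7}$ then
$\mathrm{dist}(w,\Lambda)\ge7>2\sqrt{10}$. Holomorphy on the larger domain would
thus bound the coefficient of $\rho^n$ by a constant times $10^{-n}$ on this
torus, and hence at $q_1=q_2=0$ by the maximum principle.

At that point $P_k(\pm w)=0$ for $k\geq 2$, and $E_k=2\zeta(k)(\tpi)^{-k}$ for
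even $k$. For $\rho>0$, conjugation by $\mathrm{diag}(i^k)$ makes every entry of
$R$ nonnegative. So the series has nonnegative coefficients and dominates
$\frac14\Tr R^2$. But
\[
R_{12}(k,k)=R_{21}(k,k)=\binom{2k}{k}\zeta(2k)\Bigl(\frac{\rho}{4\pi^2}\Bigr)^k
\]
is unbounded in $k$ when $\pi^2<\rho<10$, a contradiction.

\end{document}
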